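\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{question}[tw]{Question}
\theoremstyle{remark}
\newtheorem{uwgi}[tw]{Remark}
\newtheorem{observation}[tw]{Observation}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\U}{\mathbb U}
\newcommand{\B}{\mathbb B}
\newcommand{\h}{\mathfrak h}

\title{Universal homogeneous two-sorted\\ ultrametric spaces of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barto\v s, Kubi\'s, Kwiatkowska and Malicki found a homogeneous separable
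ultrametric space into which all separable ultrametric spaces embed by
distance-carrying (dc-) embeddings. We treat every infinite density $\kappa$.
A complete homogeneous dc-universal space of density $\kappa$ exists whenever
$2^{<\kappa}=\kappa$, and this condition is necessary unless some cardinal is
inaccessible in $\mathbf L$. The proviso cannot be dropped: from an inaccessible
cardinal we force a dc-universal space of density $\aleph_1$ together with
$2^{\aleph_0}=\aleph_2$. Thus the existence of a dc-universal space in a density
$\kappa<2^{<\kappa}$ is equiconsistent with an inaccessible cardinal.
\end{abstract}

\section{Introduction}

An \emph{ultrametric} is a symmetric function $d$ that vanishes exactly on the
diagonal and satisfies $d(x,z)\le\max\{d(x,y),d(y,z)\}$. The definition uses
only the order of the distances, so these may come from any linear order with a
least element.

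Isometrically universal spaces are large. Lemin and Lemin~\cite{LL} showed that
an ultrametric space containing all separable real-valued ones has weight at
least $2^{\aleph_0}$, and they built a space of weight $\kappa^{\aleph_0}$ that
is universal for weight $\kappa$. Coskey and Schlicht~\cite{CS} constructed
Urysohn spaces of uncountable density for suitable fixed sets of distances.
Barto\v s, Kubi\'s, Kwiatkowska and Malicki~\cite{BKKM} made the distances a
second sort, which an embedding may move by an increasing map. They proved that
the rational Urysohn ultrametric space $\U$ is then homogeneous and universal for
countable spaces, and that its completion is homogeneous and universal for
separable spaces. This is the case $\kappa=\aleph_0$ of the statement
\[
\mathsf U(\kappa)\colon\quad\text{there is a dc-universal ultrametric space of density }\kappa .
\]

\begin{tw}\label{main}
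Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\mathsf U(\kappa)$ holds if and only if there is a dc-universal space of
cardinality $\kappa$ and there is exactly one regular $\lambda$ for which some
tree of height $\lambda$ and size at most $\kappa$ has more than $\kappa$ cofinal
branches. The universal space can then be chosen precise, Cauchy complete,
dc-homogeneous and iso-homogeneous.
\item If $2^{<\kappa}=\kappa$, then $\mathsf U(\kappa)$ holds. If no cardinal is
inaccessible in $\mathbf L$, then $\mathsf U(\kappa)$ is equivalent to
$2^{<\kappa}=\kappa$.
\item If an inaccessible cardinal is consistent with {\rm ZFC}, then so is
$\mathsf U(\aleph_1)+2^{\aleph_0}=\aleph_2$.
\end{enumerate}
Hence both ``$\mathsf U(\kappa)$ for some $\kappa<2^{<\kappa}$'' and
``$\mathsf U(\aleph_1)+\neg{\rm CH}$'' are equiconsistent with an inaccessible
cardinal.
\end{tw}

The closest earlier results concern linear orders. Universal models of
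cardinality $\kappa=2^{<\kappa}$ are classical~\cite{CK}. Shelah~\cite{Sh} proved,
with no large cardinals, that a universal linear order of size $\aleph_1$ is
consistent with $\neg$CH. Kojman and Shelah~\cite{KS} excluded universal orders
in many other cardinals, and we use their club guessing method for singular
$\kappa$.

Part (3) is the main work. It requires a universal object that is richer than a
linear order, in a model with no weak Kurepa trees. The idea of keeping a
ground-model object universal by keeping the ground-model reals large comes from
Shelah~\cite{Sh} and Shelah--Stepr\=ans~\cite{SS}. The new point is that the
embeddings can be forced without adding branches to trees of height $\omega_1$.
Our iteration is a variant of Neeman's~\cite{Nee}, with countable models only, in
the spirit of~\cite{Kr,Ve}. Weak Kurepa trees were first eliminated by
Mitchell~\cite{Mi}.

\subsection{Summary of the results}

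\noindent\textbf{Preliminaries (Section~\ref{s:prel}).}
Homogeneity and completeness can be added to a space without raising its density
(Lemma~\ref{hull}).

\medskip\noindent\textbf{Universal spaces and cardinal arithmetic
(Section~\ref{s:arith}).}
We prove parts (1) and (2) of Theorem~\ref{main}.

\medskip\noindent\textbf{Generic embeddings (Section~\ref{s:emb}).}
Every tame space can be embedded into a fixed ground-model space by a proper
forcing that preserves Cohen reals and adds no fresh subset of $\omega_1$
(Theorem~\ref{emb}).

\medskip\noindent\textbf{A universal space without CH (Section~\ref{s:iter}).}
We iterate these forcings, reduce arbitrary spaces to tame ones, and obtain
part~(3).

\section{Preliminaries}\label{s:prel}

\subsection{Two-sorted ultrametric spaces}

Our terminology follows \cite{BKKM}. A \emph{space} $X$ has a set of points, a
linear order $D_X$ with least element $0$, and an ultrametric with values in
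$D_X$. Put $D_X^+=D_X\setminus\{0\}$. A \emph{dc-embedding} $f\colon X\to Y$ is a
map of points together with an order embedding $D_f\colon D_X\to D_Y$ preserving
$0$ such that $d(f(x),f(x'))=D_f(d(x,x'))$. It is \emph{isometric} if $D_f$ is an
inclusion. A space is \emph{precise} if all its distances are attained. It is
\emph{dc-homogeneous} (\emph{iso-homogeneous}) if every dc-isomorphism (isometry)
between finite substructures extends to one of the whole space.

The balls $B_r(x)=\{y:d(x,y)<r\}$, $r>0$, define the uniformity. The sets
$\{y:d(x,y)\le d(x,x')\}$ are the \emph{precise balls}. Call $f$ \emph{coinitial}
if $D_f[D_X^+]$ is coinitial in $D_Y^+$. Such an $f$ is uniformly continuous and
extends to the Cauchy completions \cite[Section~2.3]{BKKM}.

A space has \emph{cardinality} $\le\kappa$ if both sorts do. It has
\emph{density} $\le\kappa$ if $|D_X|\le\kappa$ and some set of at most $\kappa$
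points is dense. A space of density $\le\kappa$ is \emph{dc-universal of density
$\kappa$} if all spaces of density $\le\kappa$ dc-embed into it, and likewise for
cardinality.

We write $\alpha^*$ for the reverse of an ordinal $\alpha$, and we order products
lexicographically. Functions on $\alpha$ carry the \emph{first difference}
ultrametric, with positive distances in $\alpha^*$. For a linear order $\Lambda$
and an abelian group $S$, the \emph{Hahn space} $H(\Lambda,S)$ consists of the
functions $\Lambda\to S$ whose support contains no strictly increasing infinite
sequence, with $d(x,y)=\max\{r:x(r)\ne y(r)\}$ for $x\ne y$. It is Cauchy
complete, and its translations are isometries.

\begin{lm}\label{hull}
If $Y$ has density $\le\kappa$ and $D_Y^+$ is nonempty with no least element,
then $Y$ has a coinitial dc-embedding into a precise, Cauchy complete,
dc-homogeneous and iso-homogeneous space of density $\le\kappa$.
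\end{lm}
\begin{proof}
Take the ordered field generated over $\mathbb Q$ by elements $t_r>0$,
$r\in D_Y^+$, where $t_r$ is below every positive element generated by
$\{t_s:s>r\}$. Identifying $r$ with $t_r$ makes $D_Y^+$ coinitial in the positive
cone $\Lambda$. Let $|S|=\kappa$. The group $\Gamma$ of increasing piecewise
linear bijections of $\Lambda$ has size $\le\kappa$, extends all finite order
isomorphisms, and acts on $H(\Lambda,S)$ by dc-automorphisms.

Well-order a dense $Y_0\subseteq Y$ of size $\le\kappa$. Inside each closed ball
of $Y_0$ of radius $r\in D_Y^+$, label the open balls of radius $r$ injectively by
elements of $S$, giving $0$ to the one with the least point. Send $x$ to the
function $r\mapsto{}$(label of $B_r(x)$), extended by $0$. If $r<s$ lie in its
support, then $\min B_r(x)>\min B_s(x)$. So we get an isometric embedding into
$H(\Lambda,S)$, and it extends to $Y$.

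Let $Z$ be the closure of the least $\Gamma$-invariant subgroup containing $Y_0$
and all finitely supported functions. It contains $Y$, and it is a precise,
complete, $\Gamma$-invariant subgroup of density $\le\kappa$. Suppose $a\ne b$ in
$Z$ have the same distances to the points of a finite set $A$, and let
$r=d(a,b)$. Then $B_r(a)$ and $B_r(b)$ miss $A$, and exchanging these balls by
translations is an isometry that fixes $A$ and sends $a$ to $b$. By induction $Z$
is iso-homogeneous (compare \cite[Corollary~2]{DLPS}). Composing with elements of
$\Gamma$ gives dc-homogeneity.
\end{proof}

\subsection{Binary spaces}

A space is \emph{binary} if it has no equilateral triangle. A linear order of the
points is \emph{convex} if all balls are convex; every space has one
\cite[Section~3.3]{BKKM}. Let $X,Y$ be convexly ordered and have the same distance
set. Pairs $(a,b),(x,y)\in X\times Y$ \emph{agree} if $d(a,x)=d(b,y)$ and
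$a<x\Leftrightarrow b<y$.

\begin{observation}\label{nearest}
Let $X$ be binary, let $f$ be a finite set of mutually agreeing pairs, and let
$u\in\dom f$ be nearest to $a$. If $(a,b)$ agrees with $(u,f(u))$, then it agrees
with all pairs of $f$. Indeed, assume $a\ne u$ and let $x\in\dom f$. Since $X$ is
binary, $d(x,u)\ne d(a,u)$. The distance and the order between $a$ and $x$ are
therefore determined by their relations to $u$, and the same holds in $Y$.
\end{observation}

A space is \emph{$\omega_1$-complete} if every strictly decreasing
$\omega_1$-sequence of precise balls has nonempty intersection. A \emph{weak
Kurepa tree} is a tree of height and size $\omega_1$ with more than $\omega_1$
cofinal branches.

\begin{lm}\label{complete}
If there are no weak Kurepa trees, then every binary space $X$ of cardinality
$\le\omega_1$ extends to an $\omega_1$-complete binary space of cardinality
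$\le\omega_1$ with the same distance set.
\end{lm}
\begin{proof}
A \emph{gap} is a maximal chain of precise balls that has empty intersection and
coinitiality $\omega_1$. Add all gaps as new points. Distinct gaps contain
disjoint balls, and each old point misses a ball of each gap, which defines the
new distances. Every finite set of points can be moved isometrically into $X$, so
the extension is a binary space. A strictly decreasing $\omega_1$-sequence of its
precise balls traces such a sequence on $X$. The latter has a common point or
generates a gap, so the extension is $\omega_1$-complete.

Assume $X\subseteq\omega_1$. A gap $g$ is determined by $d(g,\cdot)\rs X$, and on
each $X\cap\delta$, $\delta<\omega_1$, this function equals $d(x,\cdot)$ for some
$x\in X$. So gaps give distinct cofinal branches of a tree of size $\omega_1$.
\end{proof}

\section{Universal spaces and cardinal arithmetic}\label{s:arith}

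\subsection{From cardinality to density}

Let $\Br(\kappa)$ be the set of regular $\lambda$ such that some tree of height
$\lambda$ and size $\le\kappa$ has more than $\kappa$ cofinal branches. Let $\mu$
be least with $\kappa^\mu>\kappa$. Then $\mu$ is regular and
$\kappa^{<\mu}=\kappa$, so $\mu\in\Br(\kappa)$.

\begin{tw}\label{reduction}
$\mathsf U(\kappa)$ holds if and only if $\Br(\kappa)=\{\mu\}$ and there is a
dc-universal space of cardinality $\kappa$. In that case there is a universal
space with the properties in Lemma~\ref{hull}, into which the spaces $X$ of
density $\le\kappa$ with $D_X^+$ of coinitiality $\mu$ embed uniformly
continuously.
\end{tw}
\begin{proof}
Let $Y$ be dc-universal of density $\kappa$, with a dense subset $Y_0$ of size
$\le\kappa$. Given $X$ of cardinality $\le\kappa$, add a new least positive
distance $\varepsilon$ and take a dc-embedding $f\colon X\to Y$. Moving each
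$f(x)$ by less than $D_f(\varepsilon)$ into $Y_0$ changes no distance. So $Y_0$
is dc-universal of cardinality $\kappa$.

Let $\lambda\in\Br(\kappa)$. The cofinal branches of a witnessing tree, with the
first difference ultrametric, form a space of density $\le\kappa$ with more than
$\kappa$ points. Its embedding into $Y$ is coinitial, as otherwise the image
would be uniformly discrete. So $\lambda$ is the coinitiality of $D_Y^+$, and
$\Br(\kappa)$ is a singleton.

Conversely, let $Z$ be dc-universal of cardinality $\kappa$. Give $Y=Z^\mu$ the
distances $d(y,y')=(\xi,d(y(\xi),y'(\xi)))\in\mu^*\times D_Z^+$, where $\xi$ is
the first difference. Then $Y$ has density $\le\kappa^{<\mu}=\kappa$, and it
contains all spaces of cardinality $\le\kappa$. If $X$ has density $\le\kappa$
and more than $\kappa$ points, its tree of balls shows that the coinitiality of
$D_X^+$ lies in $\Br(\kappa)$, so it is $\mu$.

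Suppose then that $(\varepsilon_\xi)_{\xi<\mu}$ is strictly decreasing and
coinitial in $D_X^+$. The space of open balls of radius $\varepsilon_\xi$ has
cardinality $\le\kappa$, so it has a dc-embedding $f_\xi$ into $Z$. Put
$f(x)(\xi)=f_\xi(B_{\varepsilon_\xi}(x))$, and put $D_f(r)=(\xi,D_{f_\xi}(r))$ for
the least $\xi$ with $\varepsilon_\xi\le r$. This is a coinitial dc-embedding.
Finally, apply Lemma~\ref{hull} to $Y$.
\end{proof}

\begin{wn}
If $2^{<\kappa}=\kappa$, then $\mathsf U(\kappa)$ holds.
\end{wn}
\begin{proof}
All finite spaces embed into $\U$, so by compactness each space of cardinality
$\le\kappa$ embeds into a model of ${\rm Th}(\U)$ of cardinality $\kappa$. This
theory has a universal model of cardinality $\kappa$: a special model
\cite[Section~5.1]{CK}, or $\U$ itself if $\kappa=\omega$. If
$\lambda\ne\cf\kappa$ is regular, a cofinal branch of a tree of height $\lambda$
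on $\kappa$ is generated by a bounded subset of $\kappa$. There are only $\kappa$
of those, so $\Br(\kappa)=\{\cf\kappa\}$.
\end{proof}

\subsection{Non-existence}

We use the following theorem of Shelah \cite[Facts~3.8 and~3.9]{KS}. \emph{Let
$\theta$ be infinite and let $\lambda>\theta^+$ be regular. There are
$S\subseteq\lambda$, cofinal sets $C_\delta\subseteq\delta$ of order type $\theta$
for $\delta\in S$, and families $\mathcal P_\beta$ of size $<\lambda$ for
$\beta<\lambda$, such that every club in $\lambda$ includes some $C_\delta$, and
$C_\delta\cap\alpha\in\bigcup_{\beta<\alpha}\mathcal P_\beta$ for every
non-accumulation point $\alpha$ of $C_\delta$.}

\begin{prop}
If no cardinal is inaccessible in $\mathbf L$ and $\kappa<2^{<\kappa}$, then
$\mathsf U(\kappa)$ fails.
\end{prop}
\begin{proof}
\textbf{Regular $\kappa$.} Here $\mu<\kappa$, and we use Solovay's argument for
Kurepa trees. As $\kappa^+$ is a successor cardinal in $\mathbf L$, some
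$A\subseteq\kappa$ satisfies $(\kappa^+)^{\mathbf L[A]}=\kappa^+$. In
$\mathbf L[A]$ the binary tree of height $\kappa$ has size $\kappa$ and at least
$\kappa^+$ cofinal branches. So $\mu,\kappa\in\Br(\kappa)$, and
Theorem~\ref{reduction} applies.

\textbf{Singular $\kappa$.} Let $Y$ be a space with point set $\kappa$. We find a
space of cardinality $\le\kappa$ that does not dc-embed into $Y$. Choose $\theta$
with $\cf\kappa\le\theta<\kappa<2^\theta$, put $\lambda=\theta^{++}$, and fix
$S,C_\delta,\mathcal P_\beta$ as above. Let $\gamma_\delta(i)$ be the element of
$C_\delta$ with index $i+1$. Let $\mathcal C$ consist of the constructible bounded
subsets of $\kappa$ of size $\lambda$, so $|\mathcal C|\le\kappa$. Since $0^\#$
does not exist, Jensen's covering theorem \cite[Theorem~18.30]{J} shows that each
subset of $\kappa$ of size $\lambda$ is covered by $\cf\kappa$ members of
$\mathcal C$.

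Write each $Y'\in\mathcal C$ as a continuous increasing union of sets $Y'_\alpha$,
$\alpha<\lambda$, of size $<\lambda$. For $y\in Y'$ and $\delta\in S$, let
$I(Y',y,\delta)$ be the set of $i<\theta$ such that some point of
$Y'_{\gamma_\delta(i+1)}$ is closer to $y$ than all points of
$Y'_{\gamma_\delta(i)}$. There are at most $\kappa$ such sets, so some
$A\subseteq\theta$ of size $\theta$ is not among them. Let
$\eta_\delta\colon\theta\to\lambda$ enumerate $\{\gamma_\delta(i):i\in A\}$
increasingly, and give $X=\{\eta_\delta:\delta\in S\}$ the first difference
ultrametric.

Suppose $f\colon X\to Y$ is a dc-embedding. The club filter is
$\lambda$-complete, so for some $Y'\in\mathcal C$ every club includes a
$C_\delta$ with $\delta\in S'=\{\delta:f(\eta_\delta)\in Y'\}$. Take a continuous
chain $(N_\alpha)_{\alpha<\lambda}$ of elementary submodels of a large $H(\chi)$,
of size $<\lambda$, containing all these data and including $\theta+1$. Choose
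$\delta\in S'$ such that $N_\alpha\cap\lambda=\alpha$ for all
$\alpha\in C_\delta$, and put $y=f(\eta_\delta)$.

Fix $i<\theta$, and let $\alpha=\gamma_\delta(i)$ and $k={\rm otp}(A\cap i)$. Then
$C_\delta\cap\alpha\in N_\alpha$, so $\eta_\delta\rs k\in N_\alpha$. By
elementarity $Y'_\alpha=Y'\cap N_\alpha$ has a point within distance $D_f(k)$ of
$y$. If $d(z,y)<D_f(k)$ for some $z\in Y'_\alpha$, then $\eta_\delta(k)$ is the
common value at $k$ of all $\eta\in X$ with $d(z,f(\eta))<D_f(k)$. It then lies in
$N_\alpha$, although $\eta_\delta(k)\ge\alpha$. Thus the least distance from $y$
to $Y'_{\gamma_\delta(i)}$ is $D_f({\rm otp}(A\cap i))$ for every $i$. This gives
$I(Y',y,\delta)=A$, a contradiction.
\end{proof}

\section{Generic embeddings}\label{s:emb}

In this section $V$ is an inner model that satisfies CH and has the true
$\omega_1$, and we assume that $V\cap\omega^\omega$ is nonmeager. Let
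$\Lambda\in V$ be a linear order on a subset of $\omega_1$. Let $Y=Y_\Lambda$ be
the set of countably supported elements of $H(\Lambda,\mathbb Q)$, computed in
$V$. Order it convexly by putting $y<y'$ if $y(r)<y'(r)$ for $r=d(y,y')$. Fix in
$V$ an enumeration of $Y$ indexed by $\omega_1$.

\begin{df}
A convexly ordered space $X$ with $D_X^+=\Lambda$ and $0\in X\subseteq\omega_1$ is
\emph{tame} if it is binary and $\omega_1$-complete, and for all $a\in X$ and
$\delta<\omega_1$ the set
\[
\rho(a,\delta)=\{r\in\Lambda: r\ge d(a,z)\text{ for some }z\in X\cap\delta\}
\]
belongs to $V$.
\end{df}

A forcing condition is \emph{$(N,c)$-generic} if it is $N$-generic and forces $c$
to be a Cohen real over $N[\dot G]$. A subset of $\omega_1$ is \emph{fresh} over a
model if it is not in the model but all its proper initial segments are. Call a
poset $Q$ \emph{gentle} if it adds no fresh subset of $\omega_1$ and the following
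holds for all large regular $\chi$: if $N\prec H(\chi)$ is countable, $Q\in N$,
and $c$ is Cohen over $N$, then each element of $Q\cap N$ has an $(N,c)$-generic
extension.

\begin{tw}\label{emb}
For every tame $X$ there is a gentle poset $Q$ that adds an order-preserving
isometric embedding $X\to Y$.
\end{tw}

\subsection{The poset}

We identify elements of $Y$ with their restrictions to their supports. Let $\h$ be
$(H(\omega_1),\in)$ expanded by a well-order, the ordered spaces $X$ and $Y$, and
the enumeration of $Y$. We write $\Hull$ for Skolem hulls in $\h$. Fix a large
regular $\chi_0$. A \emph{model} is a set $M=N\cap H(\omega_1)$, where
$N\prec H(\chi_0)$ is countable and $\h\in N$. Models are transitive. Put
$\delta_M=M\cap\omega_1$ and $\rho(a,M)=\rho(a,\delta_M)$. Note that
$Y\cap M\in V$, and that
\begin{equation}\label{sides}
\text{if $y\in Y\cap M$ and $r\in\Lambda\cap M$, then $M$ has points at distance $r$
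on both sides of $y$.}
\end{equation}

A point $u\in X$ \emph{shields} $a$ from $M$ if $d(a,u)\le d(a,z)$ for all
$z\in X\cap M$. The point $a$ is \emph{free} over $M$ if no point of $M$ shields
it from $M$. In that case each $d(a,z)$ with $z\in X\cap M$ lies in $M$, since it
equals $d(z',z)$ for a closer $z'\in M$. For free $a$, let
\[
\B(a,M)=\{B_r(y):y\in Y\cap M,\ r\in\rho(a,M)\cap M\},
\]
ordered by inclusion. Balls are coded by their centers and radii. A point $b\in Y$
is \emph{generic} for $\B(a,M)$ over a set $H$ if it lies in a ball from each
dense subset of $\B(a,M)$ that belongs to $H$.

\begin{lm}\label{points}
If $H$ is countable, then every $J\in\B(a,M)$ contains a point generic over $H$.
\end{lm}
\begin{proof}
By tameness $\B(a,M)\in V$. Enumerate it in $V$. Each $g\in\omega^\omega$ codes a
decreasing sequence of balls that starts with $J$: at step $n$, pass to the
$g(n)$-th ball if it is included in the current one. For comeager many $g$ the
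sequence meets all dense sets in $H$, so some $g\in V$ works. Write its sequence
as $(B_{r_n}(y_n))$. The function equal to $y_n$ on $[r_n,\to)$ for each $n$, and
to $0$ elsewhere, belongs to $Y$ and to all these balls.
\end{proof}

We define $Q$ by recursion on heights. A \emph{node} is a triple
$\nu=(M_\nu,K_\nu,\tau_\nu)$, where $M_\nu$ is a model,
$M_\nu\cup\{M_\nu\}\subseteq K_\nu\in H(\omega_1)$, and $\tau_\nu$ is an ordinal
not exceeding the \emph{height} $\delta_{M_\nu}$. The node is a \emph{successor}
if $\tau_\nu<\delta_{M_\nu}$, and a \emph{limit} otherwise. For a limit node we
require that $Q\cap M_\nu\in K_\nu$ and that each element of $M_\nu$ belongs to a
model in $M_\nu$. The two kinds of nodes play the roles of successor and limit
points in Baumgartner's forcing of a club~\cite{B}.

\begin{df}
A \emph{condition} $p\in Q$ consists of a finite set of nodes, linearly ordered by
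the relation $\nu\in M_{\nu'}$, and a finite sequence of distinct, mutually
agreeing pairs $(a,p(a))\in X\times Y$, subject to the following.
\begin{itemize}
\item[(C1)] If $\nu$ is a successor node of $p$, then $\tau_\nu$ is the height of
the preceding node, or $0$ if there is none.
\item[(C2)] For each node $\nu$ of $p$, the pairs with $a\in M_\nu$ belong to
$M_\nu$ and form an initial segment of the sequence.
\item[(C3)] Let $a\in\dom p$, and suppose that there is a last node $\nu$ with
$a\notin M_\nu$, called the \emph{top} of $a$. Then (S) or (G) holds.
\begin{itemize}
\item[(S)] An earlier point of $\dom p$ shields $a$ from $M_\nu$.
\item[(G)] The point $a$ is free over $M_\nu$ and satisfies (G1)--(G3). Here
$\sigma$ is least with $\rho(a,\sigma)=\rho(a,M_\nu)$, the \emph{base} $\nu_a$ is
the first node of height $\ge\sigma$, and $M_a$ is its model.
\item[(G1)] If $\nu_a$ is a limit node, its height is $\sigma$.
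\item[(G2)] If $\nu_a$ has a predecessor, some point of $\dom p\cap M_a$ shields
$a$ from the model of that predecessor.
\item[(G3)] $p(a)$ is generic for $\B(a,M_a)$ over
$\Hull(K_\nu\cup\{a\}\cup\{\text{earlier pairs}\})$.
\end{itemize}
\end{itemize}
We put $q\le p$ if $q$ has all nodes of $p$ and the sequence of $p$ is a
subsequence of that of $q$. We regard $\h$ and $\chi_0$ as part of $Q$.
\end{df}

By (C1) and (G1), in every extension of $p$ the nodes below $\nu_a$ have height
$<\sigma$. So extensions do not change bases.

\begin{lm}\label{trace}
Let $M$ be the model of a node of $p\in Q$.
\begin{enumerate}
\item For $a\in\dom p$ and $z\in X\cap M$ there is $y\in Y\cap M$ such that
$(z,y)$ agrees with $(a,p(a))$.
\item If $x$ is free over $M$ and no point of $\dom p$ shields $x$ from $M$, then
there is $J\in\B(x,M)$ such that $(x,y)$ agrees with all pairs of $p$ for every
$y\in J$.
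\end{enumerate}
\end{lm}
\begin{proof}
(1) We use induction along the sequence. If $a\in M$, apply \eqref{sides}. If (S)
holds, or (G) holds and $M\in M_a$, then an earlier point $u$ shields $a$ from
$M$. The point $y$ chosen for $u$ and $z$ works by Observation~\ref{nearest}. In
the remaining case (G) holds and $M_a\subseteq M$. Then $a$ is free over $M$ and
$r=d(a,z)\in\rho(a,M_a)\cap M$. By (G3) some $y'\in M_a$ satisfies
$d(p(a),y')<r$. Apply \eqref{sides} to $y'$.

(2) We may assume $\dom p\ne\emptyset$. Let $u\in\dom p$ be nearest to $x$, and
take $z\in X\cap M$ with $r=d(x,z)<d(x,u)$. Let $y'$ be given by (1) for $u$ and
$z$. For $y\in B_r(y')$ the pair $(x,y)$ agrees with $(u,p(u))$, and
Observation~\ref{nearest} applies.
\end{proof}

\begin{observation}\label{insert}
Let $x\notin\dom p$. Let $M^+$ be the first model of $p$ containing $x$, or
$H(\omega_1)$ if there is none. Suppose that $y\in M^+$ and $(x,y)$ agrees with
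all pairs of $p$. Insert $(x,y)$ right after the pairs lying in $M^+$. The hulls
of the later points do not change, so we get a condition provided $x$ satisfies
(C3). This is the case if $x$ has no top, or if a point of $\dom p\cap M^+$
shields $x$ from the model of its top. An agreeing $y\in M^+$ always exists, by
Lemma~\ref{trace}(1) (or \eqref{sides}) and Observation~\ref{nearest}.
\end{observation}

\subsection{Amalgamation and extension}

Let $\nu=(M,K,\delta)$ be a limit node of $p$. The nodes and pairs of $p$ that lie
in $M$ form a condition $p\rs\nu\in M$. A pair $(a,p(a))$ with $a\notin M$ is
\emph{active} over $\nu$ if (S) fails and the base $\nu_a$ is not above $\nu$. For
such $a$ we have $\rho(a,M_a)=\rho(a,M)$. A pair $(a,b)$ with this $a$ \emph{fits}
$q\in Q\cap M$ if it agrees with all pairs of $q$, and $a$ is shielded from the
model of each node of $q$ below $\nu_a$ by a point of $\dom q\cap M_a$. We write
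$q\cup p$ for $q$ followed by the nodes and pairs of $p$ outside $M$.

\begin{lm}\label{amalg}
If $q\in Q\cap M$ extends $p\rs\nu$ and all active pairs fit $q$, then $q\cup p$
is a condition.
\end{lm}
\begin{proof}
An inactive $a\in\dom p\setminus M$ is shielded from $M$ by an earlier point, by
(S) or (G2). By induction and Observation~\ref{nearest}, $(a,p(a))$ agrees with
all pairs of $q$. Clause (C1) holds because $\nu$ is a limit node. Points outside
$M$ keep their tops, bases and hulls. Clause (G2) is affected only for active
points, where it follows from fitting.
\end{proof}

\begin{lm}\label{gen}
Let $\nu=(M,K,\delta)$ be a limit node of $p$, with active pairs
$(a_1,b_1),\dots,(a_n,b_n)$ in this order. Let $U\subseteq X\times Y$ include, for
each $i$, a set $B_{r_i}(a_i)\times B_{r_i}(b_i)$ with $r_i\in\rho(a_i,M)$. Let
$A\in\Hull(K)$ be an open subset of $Q\cap M$. Suppose that every condition in $M$
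obtained from $p\rs\nu$ by adding pairs from $U$, and no nodes, has an extension
in $A$. Then there is $q\in A$ extending $p\rs\nu$ that all active pairs fit.
\end{lm}

\begin{lm}\label{ext}
For $p\in Q$ and $x\in X$ there is $p'\le p$ with $x\in\dom p'$ such that all new
nodes lie in the model of the top of $x$ (there are none if $x$ has no top), and
all new pairs lie in every model of $p$ containing $x$.
\end{lm}

We prove the two lemmas by a simultaneous induction. Lemma~\ref{gen} at height
$\delta$ uses Lemma~\ref{ext} for tops of height $<\delta$. Lemma~\ref{ext} for a
top of height $\delta$ uses Lemma~\ref{gen} at heights $\le\delta$ and itself for
lower tops.

\begin{proof}[Proof of Lemma~\ref{gen}]
We use induction on $n$, the case $n=0$ being trivial. Put $(a,b)=(a_n,b_n)$ and
$\B=\B(a,M_a)$. Let $p^-$ be $p$ without $(a,b)$ and the later pairs. Let $O$ be
the set of $J\in\B$ for which there is $q\in A$ extending $p\rs\nu$ such that the
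pairs $(a_i,b_i)$, $i<n$, and all pairs $(a,b')$, $b'\in J$, fit $q$. The set $O$
belongs to the hull in (G3) for $a$. So it suffices to find $J_0\in\B$ containing
$b$ below which $O$ is dense.

As (S) fails, no point of $\dom p^-$ shields $a$ from $M_a$. Choose
$r\in\rho(a,M)\cap M_a$ so small that $B_r(a)\times B_r(b)\subseteq U$ and that
$B_r(a)$ misses $\dom p^-$ and the models of $p$ below $\nu_a$. By (G3),
$J_0=B_r(b)\in\B$. Let $J=B_{r'}(y)\subseteq J_0$ be in $\B$, with $y\in M_a$, and
pick $x\in X\cap M_a$ with $d(a,x)<r'$. The pair $(x,y)\in U$ agrees with the
pairs of $p^-$ because $(a,b)$ does. The shield of $a$ from (G2) also shields $x$.
So we may insert $(x,y)$ into $p^-$. The inductive hypothesis gives $q\in A$ that
extends $p\rs\nu$, contains $(x,y)$, and makes $q\cup p^-$ a condition.

The nodes of $q$ below $\nu_a$ have height $<\sigma$, so some $x'\in X\cap M_a$
shields $a$ from all their models. Add $x'$ to $q\cup p^-$ by Lemma~\ref{ext}. The
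result is $q'\cup p^-$ with $q'\in A$. Its new nodes lie in models below $\nu_a$,
so $x'$ shields $a$ from their models too. The pairs $(a_i,b_i)$, $i<n$, are still
active, and hence fit $q'$. Lemma~\ref{trace}(2), applied to $q'\cup p^-$ and
$M_a$, gives $J'\in\B$ such that $(a,b')$ fits $q'$ for all $b'\in J'$. For these
$b'$ we have $d(b',y)=d(a,x)<r'$. Hence $J'\subseteq J$ and $J'\in O$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ext}]
By Observation~\ref{insert}, whose notation we keep, we may assume that
$x\notin\dom p$ has a top $\nu$, with model $M$. If some $z\in M$ shields $x$ from
$M$, add $z$ by induction and then insert $x$. So let $x$ be free over $M$.

Suppose that a point of $\dom p$ shields $x$ from $M$, and let $u$ be the first
one. Then $d(x,u)<d(x,z)=d(u,z)$ for all $z\in X\cap M$. We claim that
$u\in M^+$, so that $x$ can be inserted. Otherwise the model $M'$ of the top of
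$u$ contains $x$, whence $\rho(u,M')\ne\rho(u,M)$. So $u$ satisfies (S) or has its
base above $\nu$. In both cases an earlier point shields $u$ from $M$. That point
also shields $x$, a contradiction.

Now suppose that no point of $\dom p$ shields $x$. Adding points of $M$ preserves
this, and we arrange (G) for $x$. If the base $\nu_x$ is a limit node of height
$>\sigma$, consider the conditions in $M_x$ that have a node of height
$\ge\sigma$. They form an open set in $\Hull(K_{\nu_x})$. It is dense in
$Q\cap M_x$, as we can put a high successor node on top of any condition in $M_x$.
By Lemmas~\ref{gen} and~\ref{amalg} we can therefore extend $p$ inside $M_x$ so
that the base becomes lower. After finitely many such steps (G1) holds.

If the base has a predecessor, choose $z\in X\cap M_x$ that shields $x$ from its
model, and add $z$ by induction. This keeps the base and its predecessor, and
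gives (G2). Finally, take $J\in\B(x,M_x)$ from Lemma~\ref{trace}(2). By
Lemma~\ref{points} and elementarity there is $y\in J\cap M^+$ as required in (G3).
Insert $(x,y)$.
\end{proof}

\subsection{Preservation}

By Lemma~\ref{ext}, $Q$ adds the embedding. It remains to show that $Q$ is gentle.
Let $N\prec H(\chi)$ be countable with $Q\in N$, and let $c$ be Cohen over $N$. Put
\[
M=N\cap H(\omega_1),\qquad \delta=\delta_M,\qquad
K=M\cup\{M,c\}\cup\{E\cap M:E\in N\}.
\]
Then $\nu=(M,K,\delta)$ is a limit node, and it can be put on top of every
condition in $N$.

\begin{lm}
Every condition with the node $\nu$ is $(N,c)$-generic.
\end{lm}
\begin{proof}
By Lemmas~\ref{gen} and~\ref{amalg}, such a condition is compatible with a member
of every dense open $A\subseteq Q\cap M$ in $\Hull(K)$. This applies to $D\cap M$
for every dense open $D\in N$. If $\dot O\in N$ names a dense open subset of
$\omega^\omega$, it also applies to
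$\{q\in Q\cap M:q\Vdash[c\rs k]\subseteq\dot O\text{ for some }k\}$, which is
dense because $c$ is Cohen over $N$.
\end{proof}

\begin{lm}
$Q$ adds no fresh subset of $\omega_1$.
\end{lm}
\begin{proof}
Suppose that some condition forces $\dot e$ to be fresh. Take $N$ containing both,
and an extension $p$ that has the node $\nu$ and forces $\dot e\cap\delta=e$ for
some set $e$. No $E\subseteq\omega_1$ in $N$ satisfies $E\cap\delta=e$, since
otherwise the $N$-generic condition $p$ would force $\dot e=E$. We shall find a
copy of $p$ in $N$ that is compatible with $p$ and disagrees with $e$.

Let $(a_1,b_1),\dots,(a_n,b_n)$ be the active pairs of $p$ over $\nu$. Let
$Z\in N$ be the set of triples $z=(p^z,\nu^z,e^z)$ such that $\nu^z$ is a limit
node of $p^z$ of some height $\delta^z$, $p^z\rs\nu^z=p\rs\nu$, the condition
$p^z$ has exactly $n$ active pairs $(a_i^z,b_i^z)$ over $\nu^z$, and
$p^z\Vdash\dot e\cap\delta^z=e^z$. Call a subset of $Z$ unbounded or stationary if
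its set of heights $\delta^z$ is. Every subset of $Z$ that lies in $N$ and
contains $z_0=(p,\nu,e)$ is stationary.

\medskip\noindent\textbf{Claim 1.} \emph{If $Z'\subseteq Z$ is unbounded,
$Z'\in N$ and $j\le n$, then there are $z\in Z'\cap N$ and $w\in X\cap\delta^z$
with $d(a_j^z,w)<d(a_j^z,a_j)$.}

Suppose not. Since $a_j^z$ is free over the model of $\nu^z$, we have
$d(a_j^z,a_j)<d(a_j^z,w)$ for all such $z$ and $w$. Choose in $N$ a sequence
$(z_\xi)_{\xi<\omega_1}$ in $Z'$ such that $x_\xi:=a_j^{z_\xi}<\delta^{z_\eta}$
for $\xi<\eta$. For $\xi<\eta<\delta$ we get
$d(x_\eta,a_j)<d(x_\eta,x_\xi)=d(x_\xi,a_j)$. By elementarity, the precise balls
determined by $x_\xi,x_{\xi+1}$ decrease strictly for all $\xi<\omega_1$. By
$\omega_1$-completeness they have a common point $w\in N$. For large $\xi<\delta$
we have $w<\delta^{z_\xi}$, and so
$d(x_\xi,a_j)<d(x_\xi,w)\le d(x_\xi,x_{\xi+1})=d(x_\xi,a_j)$. This contradiction
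proves the claim.

\medskip
A \emph{box} is a set $B_r(x)\times B_r(y)\subseteq X\times Y$, coded by
$(x,y,r)$. Two boxes that meet are nested. A box \emph{avoids} $(a,b)$ if
$a\notin B_r(x)$ and $(a,b)$ agrees with some, equivalently every, pair in the
box. By (G3), each $(a_i,b_i)$ lies in boxes coded in $M$ with arbitrarily small
radii in $\rho(a_i,M)$. The same holds for the active pairs of $p^z$ and the model
of $\nu^z$. For an $n$-tuple $\beta$ of boxes, put
$Z[\beta]=\{z\in Z:(a^z_i,b^z_i)\in\beta_i\text{ for all }i\}$.

\medskip\noindent\textbf{Claim 2.} \emph{Let $j\le n$, $\beta\in M$ and
$z_0\in Z[\beta]$. There is $\beta'\in M$ such that $\beta'_i\subseteq\beta_i$ for
all $i$, the set $Z[\beta']$ is stationary, and $\beta'_i$ avoids $(a_i,b_i)$ for
$i\le j$.}

For $j=0$ take $\beta'=\beta$. Assume the claim for $j-1$, and put
$(a,b)=(a_j,b_j)$ and $\B=\B(a,M_a)$. Let $O$ be the set of $J\in\B$ for which
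some $\beta'$ satisfies the claim for $j-1$ and $\beta'_j$ avoids $(a,b')$ for all
$b'\in J$. The set $\{\beta'\in M:Z[\beta']\text{ is stationary}\}$ belongs to
$K$, so $O$ belongs to the hull in (G3) for $a$. If $b$ lies in a ball from $O$,
we are done. Otherwise $b$ lies in some $J\in\B$ with no subball in $O$.

Shrink $\beta_j$ to a box $B_r(x)\times B_r(y)$ in $M$ that contains $(a,b)$ and
has $B_r(y)\subseteq J$. Let $\beta'$ be given by the claim for $j-1$. Let $Z'$
consist of those $z\in Z[\beta']$ such that, for every box $\gamma$ that contains
$(a_j^z,b_j^z)$ and is coded in the model of $\nu^z$, the set
$\{z'\in Z[\beta']:(a_j^{z'},b_j^{z'})\in\gamma\}$ is stationary. Then $Z'\in N$,
and $Z[\beta']\setminus Z'$ is nonstationary by Fodor's lemma. By Claim~1 there
are $z\in Z'\cap N$ and such a box $\gamma$ whose first factor omits $a$. Replace
$\beta'_j$ by $\beta'_j\cap\gamma$. The set $Z[\beta']$ remains stationary.

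Put $\nu$ on top of $p^z$ and apply Lemma~\ref{trace}(2) to $a$ and $M_a$. We get
$J'\in\B$ such that $(a,b')$ agrees with $(a_j^z,b_j^z)$ for all $b'\in J'$. Thus
$J'\in O$. But $d(b',b_j^z)=d(a,a_j^z)<r$ for these $b'$, so $J'\subseteq J$. This
contradiction proves the claim.

\medskip
For $i<k$ the point $a_i$ does not shield $a_k$ from $M$, so
$d(a_i,a_k)\in\rho(a_i,M)\cap\rho(a_k,M)$. Hence we may choose $\beta\in M$ with
$z_0\in Z[\beta]$ such that $\beta_i$ avoids $(a_k,b_k)$ for $k\ne i$. Claim~2
gives $\beta'\in M$ such that $Z[\beta']$ is stationary and every $\beta'_i$
avoids every $(a_k,b_k)$. For small enough $r_k\in\rho(a_k,M)$, each pair in
$U=\bigcup_kB_{r_k}(a_k)\times B_{r_k}(b_k)$ agrees with each pair in each
$\beta'_i$.

\medskip\noindent\textbf{Claim 3.} \emph{There is an unbounded
$Z^*\subseteq Z[\beta']$ in $N$ with $e^z\ne e\cap\delta^z$ for all
$z\in Z^*\cap N$.}

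If $e\cap\xi\notin N$ for some $\xi<\delta$, take all $z\in Z[\beta']$ with
$\delta^z>\xi$. Otherwise, for each $\xi<\delta$ the set
$\{z\in Z[\beta']:\delta^z>\xi,\ e^z\cap\xi\ne e\cap\xi\}$ lies in $N$, and we are
done if one of these sets is unbounded. If none is, then by elementarity
$e^z\cap\xi$ is eventually constant on $Z[\beta']$ for every $\xi<\omega_1$. The
union of the eventual values is a set $E\in N$ with $E\cap\delta=e$, which is
impossible. This proves the claim.

\medskip
Let $A=\{q\in Q\cap M:q\le p^z\text{ for some }z\in Z^*\cap N\}$. By elementarity
$A\in K$. Suppose that $t\in Q\cap M$ arises from $p\rs\nu$ by adding pairs from
$U$. Choose $z\in Z^*\cap N$ so high that $t$ lies in the model of $\nu^z$. The
active pairs of $p^z$ fit $t$, by the choice of $U$ and because $t$ has no new
nodes. So $t\cup p^z\in A$ by Lemma~\ref{amalg}. Now Lemmas~\ref{gen}
and~\ref{amalg} show that $p$ is compatible with $p^z$ for some $z\in Z^*\cap N$.
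This contradicts $e^z\ne e\cap\delta^z$.
\end{proof}

Theorem~\ref{emb} is proved.

\section{A universal space without CH}\label{s:iter}

\subsection{The iteration}

We work in a ground model $V$ with CH and an inaccessible cardinal $\iota$. Fix a
Luzin sequence $(c_\xi)_{\xi<\omega_1}$ in $\omega^\omega$, so each meager set
contains $c_\xi$ for only countably many $\xi$. Fix $h\colon\iota\to V_\iota$ that
takes every value at stationarily many ordinals of cofinality $\omega_1$. Let
$\mathfrak v$ be $(V_\iota,\in)$ expanded by $h$, the Luzin sequence and a
well-order. Let $\Sigma$ be the set of countable $M\prec\mathfrak v$, and let $T$
be the set of $\alpha<\iota$ with $V_\alpha\prec\mathfrak v$ and
$\cf\alpha>\omega$. For $M\in\Sigma$ put $\delta_M=M\cap\omega_1$. The real
$c_M=c_{\delta_M}$ is Cohen over $M$.

An \emph{initial part} of $N\in\Sigma$ is a set $N\cap V_\alpha$ with
$\alpha\in T\cup\{\iota\}$. It belongs to $\Sigma$, and it belongs to every
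$M\in\Sigma$ with $N\in M$. A finite $s\subseteq\Sigma$ is \emph{adequate} if for
all $N,M\in s$ with $\delta_N\le\delta_M$, the set $N\cap M$ is an initial part of
$N$, and $N\cap M\in M$ whenever $\delta_N<\delta_M$. Put
\[
s\rs\alpha=\{N\cap V_\alpha:N\in s\},\qquad
s_M=\{N\cap M:N\in s,\ \delta_N<\delta_M\}.
\]

\begin{lm}\label{adequate}
Let $s$ be adequate, $\alpha\in T$ and $M\in s$. Then $s\rs\alpha$ and $s_M$ are
adequate, and $s_M\in M$. If $t$ is adequate and either
$s\rs\alpha\subseteq t\subseteq V_\alpha$ or $s_M\subseteq t\in M$, then $s\cup t$
is adequate.
\end{lm}
\begin{proof}
Countable subsets of $V_\gamma$ belong to $V_\gamma$ for $\gamma\in T$. Hence
passing to initial parts preserves adequacy, which gives the first assertion. Let
$K\in t$ and $N\in s$. If $K\cap N=K\cap N'$ for an initial part $N'\in t$ of $N$,
then $\{K,N\}$ is adequate because $\{K,N'\}$ is. The only remaining case is
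$K\in M$ and $\delta_N\ge\delta_M$. Then $M\cap N=M\cap V_\gamma$ for some
$\gamma\in T\cup\{\iota\}$, and
$K\cap N=K\cap V_\gamma\in M\cap V_\gamma\subseteq N$.
\end{proof}

We define $P_\beta$ for $\beta\in T\cup\{\iota\}$ by recursion. Suppose
$\alpha\in T$ and $h(\alpha)=(\Lambda,\dot X)$, where $\dot X$ is a
$P_\alpha$-name. Let $\dot Q_\alpha$ name the poset of Theorem~\ref{emb} if its
hypotheses hold in $V[G_\alpha]$. In all other cases $\dot Q_\alpha$ is trivial.
We fix a set of names representing all conditions of $\dot Q_\alpha$, and make all
choices by the well-order. Then these objects are definable in $\mathfrak v$ from
$\alpha$.

A condition $p=(s_p,w_p)\in P_\beta$ consists of an adequate
$s_p\subseteq V_\beta$ and a finite partial function $w_p$ on $T\cap\beta$. For
$\alpha\in\dom w_p$ we require that $w_p(\alpha)$ names a condition of
$\dot Q_\alpha$, and that $p\rs\alpha=(s_p\rs\alpha,w_p\rs\alpha)$ belongs to
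$P_\alpha$ and forces $w_p(\alpha)$ to be $(N[\dot G_\alpha],c_N)$-generic for
every $N\in s_p$ with $\alpha\in N$. An initial part of $N$ that contains $\alpha$
imposes the same requirement as $N$, since it contains the same nice names for the
relevant dense sets. We put $q\le p$ if $s_q\supseteq s_p$,
$\dom w_q\supseteq\dom w_p$, and $q\rs\alpha\Vdash w_q(\alpha)\le w_p(\alpha)$ for
$\alpha\in\dom w_p$.

If $q\in P_\alpha$ extends $p\rs\alpha$, then
$(s_q\cup s_p,\,w_q\cup w_p\rs[\alpha,\beta))$ extends $p$ and $q$, by
Lemma~\ref{adequate}. So $P_\alpha$ is a regular suborder of $P_\beta$. In the
same way, $\pi(p)=(p\rs\alpha,w_p(\alpha))$ is a projection onto
$P_\alpha*\dot Q_\alpha$ from the conditions with $\alpha\in\dom w_p$.

\begin{prop}\label{iter}
Let $\beta\in T$.
\begin{enumerate}
\item If $\beta\in M\in\Sigma$, $p\in P_\beta$ and $M\cap V_\beta\in s_p$, then
$p$ is $(M,c_M)$-generic.
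\item If $\gamma\in T\cap\beta$, then no subset of $\omega_1$ in $V[G_\beta]$ is
fresh over $V[G_\gamma]$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $\beta$. Part (1) for $\gamma<\beta$ has the following
consequence.
\begin{itemize}
\item[$(*)$] Let $s$ be adequate, let $p\in P_\gamma$ satisfy
$s\rs\gamma\subseteq s_p$, and suppose that all members of $s$ contain $\gamma$
and a name $\dot u$ for a condition of $\dot Q_\gamma$. Then $p$ forces that some
extension of $\dot u$ is $(N[\dot G_\gamma],c_N)$-generic for all $N\in s$.
\end{itemize}
To see this, treat the members of $s$ in the order of $\delta_N$. Those with equal
$\delta_N$ impose the same requirement. If $N'$ follows $N$, then
$N\cap N'\in N'$ imposes the same requirement as $N$. By gentleness and
elementarity we can meet it by an extension lying in $N'[G_\gamma]$, and continue.

By $(*)$, any $\gamma\in T\cap\beta$ can be added to the domain of a condition.
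Also, any $p\in P_\beta\cap M$ has an extension whose first coordinate contains
$M\cap V_\beta$: add this model and strengthen the values of $w_p$ one at a time.

Now let $\beta\in M$, and let $r\in P_\beta$ satisfy $M'=M\cap V_\beta\in s_r$.
Put $r_M=((s_r)_{M'},\emptyset)\in M$. Extending $r$, we may assume that
$r\le r_M$ and that $\dom w_r\cap M$ has a largest element $\alpha$, which is at
least any prescribed element of $M\cap T\cap\beta$. (If $T\cap\beta$ is empty,
read $P_\alpha*\dot Q_\alpha$ as trivial below.)

\medskip\noindent\textbf{Claim.} \emph{If $q\in M$ extends $r_M$,
$\alpha\in\dom w_q$, and $(e,\dot u)\le\pi(q),\pi(r)$, then some $v\le q,r$ has
$\pi(v)=(e,\dot u)$.}

The set $s_v=s_r\cup s_q\cup s_e$ is adequate, by two applications of
Lemma~\ref{adequate}. Put $w_v\rs\alpha=w_e$ and $w_v(\alpha)=\dot u$. If
$\gamma\in\dom w_r$ is above $\alpha$, then $\gamma\notin M$, so no member of
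$s_q\cup s_e$ contains $\gamma$; keep $w_r(\gamma)$. If $\gamma\in\dom w_q$ is
above $\alpha$, then $\gamma\in M\setminus\dom w_r$. Consider $N\in s_r$ with
$\gamma\in N$. If $\delta_N<\delta_M$, its requirement is met, because
$N\cap M'\in s_q$. Otherwise $N\cap M'$ is an initial part of $M'$ containing
$\gamma$, so $w_q(\gamma)\in N$. We use $(*)$ to strengthen $w_q(\gamma)$ for all
these $N$, by recursion on $\gamma$. This proves the claim.

\medskip
Let $G^*\ni\pi(r)$ be generic for $P_\alpha*\dot Q_\alpha$, and let
$R=\pi^{-1}[G^*]$ be the quotient. By induction and the requirement on
$w_r(\alpha)$, we have $M[G^*]\cap V=M$, and $c_M$ is Cohen over $M[G^*]$. By the
claim and genericity, every $q\in R\cap M$ below $r_M$ is compatible with $r$ in
$R$.

For (1), let $D\in M$ be dense and open. Some $q\in D\cap R$ extends $r_M$, and by
elementarity we can take $q\in M$. Next, let $\dot O\in M$ name a dense open set
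of reals. The basic open sets that some $q\in R$ below $r_M$ forces into $\dot O$
have a dense union, coded in $M[G^*]$. So one of them contains $c_M$, and again
the witness $q$ can be taken in $M$. In both cases $q$ is compatible with $r$.
Conditions such as $r$ are dense below $p$, so (1) follows.

For (2), let $p$ force that all proper initial segments of
$\dot e\subseteq\omega_1$ lie in $V[G_\gamma]$. Take $M$ containing
$\beta,\gamma,p,\dot e$. Take $r\le p$ as above, with $\alpha\ge\gamma$, that
forces $\dot e\cap\delta_M$ to be the value of a fixed $P_\gamma$-name. In
$V[G^*]$, no two conditions of $R\cap M$ below $r_M$ decide ``$\xi\in\dot e$''
differently for $\xi<\delta_M$. By elementarity the same holds for all conditions
of $R$ below $r_M$ and all $\xi<\omega_1$. So $r$ forces $\dot e\in V[G^*]$. By
gentleness it forces $\dot e\in V[G_\alpha]$, and by induction
$\dot e\in V[G_\gamma]$.
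\end{proof}

\begin{wn}\label{model}
Let $G$ be $P_\iota$-generic. In $V[G]$ the cardinal $\omega_1$ is preserved,
$2^{\aleph_0}=\aleph_2=\iota$, there are no weak Kurepa trees, and for every
$\Lambda\in V$ each tame space has an order-preserving isometric embedding into
$Y_\Lambda$.
\end{wn}
\begin{proof}
Let $A\subseteq P_\iota$ be a maximal antichain, and choose $\alpha\in T$ such
that $A\cap V_\alpha$ is maximal in $P_\alpha$. As $P_\alpha$ is a regular
suborder, $A\subseteq V_\alpha$. So $P_\iota$ is $\iota$-cc, and every subset of
$\omega_1$ appears in some $V[G_\alpha]$. By Proposition~\ref{iter}(1), $\omega_1$
is preserved and $V\cap\omega^\omega$ is nonmeager in each $V[G_\alpha]$.

For $\alpha\in T$, consider the sets $M\cap V_\alpha$ with $\alpha\in M\in s_p$
and $p\in G$. They depend only on $\delta_M$, by adequacy, and they cover
$V_\alpha$, by density. Hence $\iota=\omega_2$ and $2^{\aleph_0}\le\aleph_2$.

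A tree on $\omega_1$ of height $\omega_1$ lies in some $V[G_\gamma]$, and so do
the proper initial segments of its cofinal branches, viewed as subsets of
$\omega_1$. By Proposition~\ref{iter}(2) all these branches lie in $V[G_\gamma]$.
Thus there are fewer than $\iota$ of them, and there are no weak Kurepa trees. In
particular CH fails.

Finally, a tame $X$ has a $P_\gamma$-name $\dot X$ for some $\gamma\in T$, and it
is tame in $V[G_\alpha]$ for all $\alpha\ge\gamma$ in $T$. For some such $\alpha$
we have $h(\alpha)=(\Lambda,\dot X)$, and then $\dot Q_\alpha$ adds the embedding.
\end{proof}

\subsection{The universal space}

Let $\Lambda_0$ be the linear order $Y_{\omega_1^*}$, and let
$\Lambda=\Lambda_0\times\omega_1^*$. Both have size $\omega_1$ in $V$, so we may
regard them as orders on $\omega_1$. From now on we work in $V[G]$.

\begin{lm}\label{orders}
Let $D$ be a linear order of size $\le\omega_1$, and let $\mathcal F$ be a family
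of at most $\omega_1$ strictly decreasing $\omega$-sequences in $D$. There is an
order embedding $g\colon D\to\Lambda_0$ such that the image of each member of
$\mathcal F$ generates a final segment of $\Lambda_0$ that belongs to $V$.
\end{lm}
\begin{proof}
Enumerate $D$ as $(r_\xi)_{\xi<\omega_1}$, and send $r$ to the characteristic
function of $\{\xi:r_\xi\le r\}$. This embeds $D$ into the lexicographically
ordered binary space $2^{\omega_1}$. Write $\Delta$ for the first difference. By
Ramsey's theorem each member of $\mathcal F$ has a subsequence $(s_n)$ for which
$\xi_n=\Delta(s_n,s_{n+1})$ is strictly increasing. Choose $t\in2^{\omega_1}$ with
$t<s_n$ and $\Delta(t,s_n)=\xi_n$ for all $n$.

The closure of $D$ together with all these points $t$ is $\omega_1$-complete. It
has size $\le\omega_1$, since there are no weak Kurepa trees. It is tame, since
all final segments of $\omega_1^*$ lie in $V$. So it has an order-preserving
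isometric embedding $g$ into $Y_{\omega_1^*}$. The points $g(s_n)$ generate the
final segment $\{y:y>g(t),\ \Delta(y,g(t))<\sup_n\xi_n\}$, which lies in $V$.
\end{proof}

\begin{tw}
In $V[G]$ there is a dc-universal space of cardinality $\aleph_1$, and
$\mathsf U(\aleph_1)$ holds.
\end{tw}
\begin{proof}
Let $Z$ be the set $Y_\Lambda$, with each positive distance replaced by its first
coordinate in $\Lambda_0$. Let $X$ be a space of cardinality $\le\omega_1$, with
$0\in X\subseteq\omega_1$. For $x\ne x'$ and $r=d(x,x')$ put
\[
d'(x,x')=\bigl(r,\ \min(B_r(x)\cup B_r(x'))\bigr)\in D_X^+\times\omega_1^* .
\]
This is a binary ultrametric. Indeed, in a triangle that is not $d$-equilateral,
the two long sides stay equal and longer than the third. In a $d$-equilateral
triangle, the side opposite to the ball with the least minimum becomes the only
shortest one. By Lemma~\ref{complete}, extend $(X,d')$ to an $\omega_1$-complete
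binary space $X'$. Enumerate $X'$ by an ordinal $\le\omega_1$ and give it a convex
order.

For $a\in X'$ and $0<\delta\le a$, let $E(a,\delta)\subseteq D_X^+$ be the
countable set of first coordinates of the distances $d'(a,z)$, $z<\delta$. If it
has no least element, choose a coinitial decreasing $\omega$-sequence in it. Apply
Lemma~\ref{orders} to $D_X^+$ and these sequences. Use $g\times{\rm id}$ to view
$X'$ as a space with positive distances in $\Lambda$.

If $E(a,\delta)$ has no least element, then $\rho(a,\delta)$ is the product of
$\omega_1^*$ with a final segment of $\Lambda_0$ that lies in $V$. If it has a
least element $r$, then $\rho(a,\delta)$ is determined by $g(r)$ and a countable
ordinal. For the remaining pairs $(a,\delta)$ it is empty or all of $\Lambda$. So
$X'$ is tame, and it embeds isometrically into $Y_\Lambda$. The restriction of
this embedding to $X$ is a dc-embedding $f\colon X\to Z$ with $D_f=g$ on $D_X^+$.

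Since CH fails and there are no weak Kurepa trees, $\Br(\aleph_1)=\{\omega\}$.
Theorem~\ref{reduction} now gives $\mathsf U(\aleph_1)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{uwgi}
It is essential that the distances may move. If CH fails, then no rational-valued
space $Y$ on $\omega_1$ is isometrically universal for such spaces. Choose a real
$s>0$ that is not of the form $\inf_{z<\delta}d(y,z)$, and rationals $q_n$
strictly decreasing to $s$. Give a set $X\subseteq2^\omega$ of size $\aleph_1$ the
distances $q_{\Delta(x,x')}$, and suppose that $X\subseteq Y$. Let
$\delta<\omega_1$ include a subset of $X$ that is dense in the Cantor topology.
Each $z<\delta$ is within distance $s$ of at most one point of $X$. So
$\inf_{z<\delta}d(y,z)=s$ for some $y\in X$, a contradiction.
\end{uwgi}

The distance set of a dc-universal space is a universal linear order. By
\cite[Section~3]{KS}, a regular $\kappa<2^{<\kappa}$ satisfying
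$\mathsf U(\kappa)$ must therefore be a successor $\theta^+$ with
$2^{<\theta}\le\kappa$. We have settled the case $\theta=\omega$, and we leave the
next one open.

\begin{question}
Is $\mathsf U(\aleph_2)$ consistent with $2^{\aleph_1}>\aleph_2$?
\end{question}

\end{document}
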